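# A short proof of the central limit theorem for the Kontsevich–Zorich cocycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al-Saqban and Forni proved a central limit theorem for exterior powers of the Kontsevich–Zorich cocycle over the Teichmüller flow. They showed that the variance is positive for the first exterior power when the Lyapunov spectrum is simple. We give a short proof that uses no Brownian motion, stochastic calculus or curvature formulas. It needs no irreducibility hypothesis, and it gives positive variance for all the exterior powers in their theorem.

## 1. The result

Let $G=\mathrm{SL}(2,\mathbb R)$, let $K=\mathrm{SO}(2)$ with Haar probability measure $dr$, and put
$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad h^-_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.$$

Let $X$ be a $G$-orbit closure in a stratum of unit-area Abelian differentials, with its ergodic $G$-invariant probability measure $\nu$. Let $H$ be a $G$-invariant symplectic subbundle of the real Hodge bundle, symplectically orthogonal to the tautological subbundle. Write $2d$ for its rank and $\lambda_1\ge\dots\ge\lambda_{2d}$ for its Lyapunov exponents under $g_t$.

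Fix $1\le k\le d$. Give $W=\bigwedge^kH$ the Hodge norm, and put
$$\lambda=\lambda_1+\dots+\lambda_k,\qquad \sigma(g,v)=\log\frac{\|gv\|}{\|v\|}.$$
Let $\nu^*$ be the probability measure on the projective bundle $\mathbb PW$ that projects to $\nu$ and is Lebesgue measure on the fibres.

**Theorem 1.** *Suppose that $\lambda_k>\lambda_{k+1}$.*

*(a) There is $V\ge0$ such that, when $v$ has law $\nu^*$,*
$$\frac{\sigma(g_t,v)-\lambda t}{\sqrt t}\longrightarrow\mathcal N(0,V)\quad\text{in law as }t\to\infty .$$

*(b) $V>0$.*

### Previous work

The main theorem of Al-Saqban and Forni [ASF, Theorem 2.1] is (a) for strongly irreducible $H$, together with (b) when moreover $k=1$ and the Lyapunov spectrum is simple. Theirs is the only proof I know.

Their proof of (a) uses foliated Brownian motion, Itô calculus, the formula for the Laplacian of the Hodge norm, a leafwise Poisson equation and the measure classification of [BEW]. Stopping times and Ancona's tracking estimate then transfer the result to the flow. Their proof of positivity uses a potential-theoretic identity, regularity along stable horocycles, the critical points of the second fundamental form and a "freezing" argument.

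The mixing central limit theorems of Arana-Herrera and Forni [AF] take [ASF] as an input. The theorems of [FKo, PP] concern cocycles over subshifts of finite type. A related result of Khalil, using anisotropic Banach spaces, is mentioned in [ASF] as announced; I have not seen it.

### What is new

The proof below uses none of the tools just listed. Part (a) follows from the maximum principle, one Cauchy–Schwarz estimate and a discrete martingale. The martingale is built on the triangular group, so a single cocycle identity takes us back to the flow. Positivity comes from the fact that, for $\lambda>0$, the kernel $|s-s'|^{2\lambda}$ has finite rank only when $\lambda$ is an integer.

The statement is also stronger. Irreducibility is not assumed, and (b) holds for every $k$ with $\lambda_k>\lambda_{k+1}$, without simplicity of the spectrum.

### Borrowed ideas

Contraction of Hölder seminorms is Le Page's method [LP], and the martingale approximation is that of Gordin and Lifšic [GL]. Lemma 3 adapts maximum-principle arguments going back to Furstenberg [Fu]; compare [EM, Appendix C]. Dividing out a slowly growing invariant subspace is familiar for independent random matrices [FKi]; see [BM] for recent limit theorems in that setting. Finite rank of cross ratios appears in work of Labourie [La].

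The plan of first contracting the fibres and then using the spectral gap of the base appears in [ASF, Appendix A]. There the contraction is taken from Oseledets' theorem, whose constants depend on the trajectory. Lemma 4 proves the averaged estimate that we need.

## 2. Inputs and reduction to a scalar cocycle

As usual, we pass to a finite cover to remove orbifold points, and we discard invariant null sets. Norms $\|\cdot\|_p$ of functions on $X$ refer to $\nu$. Each $g_t$ with $t\neq0$ is ergodic, by the Mautner phenomenon. We use four standard results, each of which is also used in some form in [ASF].

**Hodge norm** [Fo, §2]. The Hodge norm is $K$-invariant, it satisfies $\|g_tv\|\le e^{|t|}\|v\|$ on $H$, and $\lambda_1<1$. Since $G=K\{g_t\}K$, on $W$ we have
$$|\sigma(g,v)|\le k\log\|g\|.\tag{1}$$

**Spectral gap** ([AG], with [EM] and [Ra]). For a function $f$ on $X$ or on $\mathbb PW$, let
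$$A_Tf(y)=\int_Kf(g_Try)\,dr .$$
This is a $K$-invariant function. Let $\rho_T$ be the norm of $A_T$ on the $K$-invariant functions of mean zero in $L^2(\nu)$. Then $\rho_T\to0$ as $T\to\infty$.

**Martingale central limit theorem** [Bi]. If $(D_n)$ is a stationary ergodic sequence of square-integrable martingale differences, then $(D_1+\dots+D_n)/\sqrt n\to\mathcal N(0,\mathbb ED_1^2)$ in law.

**Oseledets' theorem.** Define linear subspaces of $W_x$ by
$$E(x)=\Big\{v:\limsup_{t\to+\infty}\tfrac1t\log\|g_{-t}v\|\le-\lambda\Big\},\qquad S(x)=\Big\{v:\limsup_{t\to+\infty}\tfrac1t\log\|g_tv\|<\lambda\Big\},$$
and let $\lambda'=\lambda-\lambda_k+\lambda_{k+1}<\lambda$. For almost every $x$, the space $E(x)$ is a line and, as $t\to+\infty$,
$$W_x=E(x)\oplus S(x),\qquad\|g_t|_{E(x)}\|=e^{\lambda t+o(t)},\qquad\|g_t|_{S(x)}\|\le e^{\lambda't+o(t)}.\tag{2}$$
Moreover, the angle between $E(g_tx)$ and $S(g_tx)$ is $e^{o(t)}$.

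### The scalar cocycle

Let $B=\{g_th_s:t,s\in\mathbb R\}$, with the homomorphism $\tau(g_th_s)=t$. Let $L$ be the group of lower triangular matrices in $G$. For $b\in B$ and $l\in L$, the matrices $g_{-t}bg_t$ and $g_tlg_{-t}$ stay bounded as $t\to+\infty$. So (1) gives, for every $x$,
$$bE(x)=E(bx),\qquad lS(x)=S(lx).$$

On the $B$-invariant conull set where $E(x)$ is a line, put
$$c(b,x)=\sigma(b,E(x))-\lambda\tau(b).$$
Then $c(b'b,x)=c(b',bx)+c(b,x)$ and $|c(b,x)|\le C\log\|b\|$. Also
$$\|c(g_t,\cdot)\|_1=o(|t|)\ \text{ as }|t|\to\infty,\qquad\int c(b,x)\,d\nu(x)=0\ \text{ for all }b\in B.\tag{3}$$
The first assertion follows from (2), dominated convergence and $c(g_{-t},g_tx)=-c(g_t,x)$. For the second, the integral is a homomorphism $B\to\mathbb R$. It vanishes on each $g_t$ by the first assertion, and on each $h_s$ because $h_s$ is a commutator.

**Proposition 2.** *There is $V\ge0$ such that $c(g_t,\cdot)/\sqrt t\to\mathcal N(0,V)$ in law under $\nu$. If $V=0$, there is a measurable $u:X\to\mathbb R$ such that, for every $b\in B$,*
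$$c(b,x)=u(x)-u(bx)\quad\text{for almost every }x.\tag{4}$$

This implies Theorem 1(a). Indeed, if (2) holds at $x$ and $v\notin S(x)$, then $\sigma(g_t,v)-\sigma(g_t,E(x))$ has a finite limit, and the hyperplane $S(x)$ has Lebesgue measure zero.

The same argument applies to every probability measure over $\nu$ that gives no mass to $S$. It therefore covers Oseledets-generic sections. It also covers Lebesgue measure on the Grassmannian of $k$-planes, or of isotropic $k$-planes: each is a connected analytic manifold containing $E(x)$, so it meets $\mathbb PS(x)$ in a null set.

## 3. Proof of Proposition 2

### Step 1. A zero–one law

For $v\in W_x$, let $q(v)$ be the Haar measure of $\{r\in K:rv\in S(rx)\}$, and let
$$Z(x)=\{v\in W_x:q(v)=1\}.$$

**Lemma 3.** *$Z$ is a $G$-invariant subbundle. For almost every $x$, we have $Z(x)\subset S(x)$, and $q(v)=0$ for every $v\in W_x\setminus Z(x)$.*

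*Proof.* For $v\in W_x$, the set $\{g:gv\in S(gx)\}$ is left $L$-invariant. It therefore defines a subset $\Gamma_v$ of the circle $L\backslash G$, which is the boundary of the hyperbolic plane $K\backslash G$. The number $q(gv)$ is the measure of $\{r:Lrg\in\Gamma_v\}$, that is, the visual measure of $\Gamma_v$ seen from $Kg$. Thus
$$Kg\longmapsto q(gv)$$
is the Poisson integral of the indicator of $\Gamma_v$. It is harmonic, and if it is constant then its value is $0$ or $1$.

In particular, $v\in Z(x)$ exactly when $gv\in S(gx)$ for almost every $g$. So $Z(x)$ is a linear subspace and $gZ(x)=Z(gx)$. It depends measurably on $x$, since $q$ is Borel. Taking a basis of $Z(x)$ shows that $Z(rx)\subset S(rx)$ for almost every $r$. By Fubini's theorem, $Z\subset S$ almost everywhere.

The value $q(v)$ is unchanged if we rescale $v$ or add an element of $Z(x)$. By Fatou's lemma, $q$ is upper semicontinuous on $W_x$. Hence
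$$m(x)=\max\{q(v):v\in W_x\setminus Z(x)\}$$
is attained on the unit sphere of $Z(x)^\perp$, and $m(x)<1$. The function $m$ is measurable and $K$-invariant.

The mean value property $q(v)=\int_Kq(g_Trv)\,dr$ gives $m\le A_Tm$. Both sides have the same integral, so $m=A_Tm$ almost everywhere. Taking $T$ with $\rho_T<1$, we see that $m$ is almost everywhere a constant $m_0$.

For almost every $x$, we have $m(x)=m_0$, and $m(gx)=m_0$ for almost every $g$. Let $v$ attain the maximum at such an $x$. Then $q(gv)\le m_0=q(v)$ for almost every $g$, hence for all $g$ by continuity. By the maximum principle $q(gv)$ is constant, so $m_0\in\{0,1\}$. Since $m<1$, we get $m_0=0$. ∎

Give $W/Z$ the quotient norm, which still satisfies (1). Since $Z\subset S$, a unit vector of $E(x)$ has quotient norm $a(x)$ between $\sin\angle(E(x),S(x))$ and $1$. Thus $a(g_tx)=e^{o(t)}$. So (2), and with it (3), holds in $W/Z$ for the images of $E$ and $S$.

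Passing to the quotient adds $\log a(bx)-\log a(x)$ to $c(b,x)$. Since $\nu$ is invariant, this affects neither assertion of Proposition 2. **For the rest of Section 3 we replace $W$ by $W/Z$.** Lemma 3 then says that, for almost every $x$,
$$\text{every nonzero }v\in W_x\text{ satisfies }rv\notin S(rx)\text{ for almost every }r\in K.\tag{5}$$

### Step 2. Contraction of the fibres

On $\mathbb PW_x$ we use the distance $\delta(v,w)=\|v\wedge w\|/(\|v\|\|w\|)\le1$. Given $T\ge1$ and a function $f$ on $\mathbb PW$, define its squared Hölder constant on the fibre over $x$ by
$$N_f(x)=\sup_{v\ne w\in\mathbb PW_x}\frac{|f(v)-f(w)|^2}{\delta(v,w)^{1/T}}.$$
Empty suprema are $0$.

**Lemma 4.** *There are $T\ge1$ and $\beta<1$ such that $\rho_T\le\beta$ and*
$$\|N_{A_Tf}\|_2\le\beta\,\|N_f\|_2$$
*for every bounded measurable $K$-invariant $f$ with $N_f\in L^2$.*

*Proof.* Put
$$\kappa_T(x)=\sup_{v\ne w\in\mathbb PW_x}\int_K\left(\frac{\delta(g_Trv,g_Trw)}{\delta(v,w)}\right)^{1/T}dr .$$
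For unit vectors $v,w$ we have
$$\frac{\delta(g_Trv,g_Trw)}{\delta(v,w)}\le\frac{\|g_T|_{\wedge^2W_{rx}}\|}{\|g_Trv\|\,\|g_Trw\|}.\tag{6}$$
By (1), the integrand defining $\kappa_T$ is therefore at most $e^{4k}$.

We claim that $\limsup_{T\to\infty}\kappa_T(x)\le e^{\lambda'-\lambda}$ almost everywhere. Take $x$ such that (5) holds and such that (2) holds at $rx$ for almost every $r$. By compactness, it suffices to bound the integral along sequences $T_n\to\infty$ and unit vectors $v_n\to v$, $w_n\to w$.

For almost every $r$, neither $rv$ nor $rw$ lies in $S(rx)$. The $E(rx)$-components of $rv_n$ and $rw_n$ then have nonzero limits. By (2), the denominator on the right of (6) is $e^{2\lambda T_n+o(T_n)}$, and the numerator is at most $e^{(\lambda+\lambda')T_n+o(T_n)}$. The claim follows from Fatou's lemma for bounded functions.

Fatou's lemma again gives $\limsup\|\kappa_T\|_2\le e^{\lambda'-\lambda}<1$. Since $\rho_T\to0$, we can fix $T\geq1$ with
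$$\beta:=\|\kappa_T\|_2+e^{4k}\rho_T<1 .$$

By the Cauchy–Schwarz inequality,
$$\begin{aligned}|A_Tf(v)-A_Tf(w)|^2&\le\Big(\int_KN_f(g_Trx)^{1/2}\,\delta(g_Trv,g_Trw)^{1/(2T)}\,dr\Big)^2\\&\le A_TN_f(x)\;\kappa_T(x)\;\delta(v,w)^{1/T}.\end{aligned}$$
That is, $N_{A_Tf}\le\kappa_T\,A_TN_f$. Splitting the $K$-invariant function $N_f$ into its mean and a part of mean zero gives
$$\|\kappa_T\,A_TN_f\|_2\le\big(\|\kappa_T\|_2+\|\kappa_T\|_\infty\rho_T\big)\|N_f\|_2\le\beta\|N_f\|_2.\qquad∎$$

### Step 3. A martingale

Fix this $T$ and write $A=A_T$. Since $G=KB$, each $r\in K$ determines a unique $b(r)\in B$ with $g_Tr\in Kb(r)$. Let $\mu$ be the law of $b(r)$. Its support is a circle in $B\cong K\backslash G$ passing through $g_T$. With $e_1$ the first basis vector of $\mathbb R^2$, its drift is
$$\ell:=\int\tau\,d\mu=\int_K\log|g_Tre_1|\,dr=\log\cosh T>0 .$$

For functions on $X$ or $\mathbb PW$, put $Qf(y)=\int f(by)\,d\mu(b)$. The operator $Q$ has norm one on $L^2(\nu)$, preserves means, and agrees with $A$ on $K$-invariant functions. Define
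$$f(v)=\int_K\sigma(g_Tr,v)\,dr-\lambda\ell,\qquad\phi(x)=f(E(x))=\int c(b,x)\,d\mu(b).$$
The function $f$ is $K$-invariant. By (1) it is bounded and uniformly Lipschitz on fibres, so $N_f$ is bounded. By (3), $\phi$ has mean zero. Since $E$ is $B$-invariant,
$$Q^n\phi(x)=(A^nf)(E(x)).$$

Let $\psi_n(x)$ be the maximum of $A^nf$ on $\mathbb PW_x$. This function is $K$-invariant, is bounded by $\sup|f|$, and satisfies $|Q^n\phi-\psi_n|^2\le N_{A^nf}$. Lemma 4 gives
$$\varepsilon_n:=\|Q^n\phi-\psi_n\|_2\le C\beta^{n/2}.$$
In particular $|\int\psi_n\,d\nu|\le\varepsilon_n$. Hence
$$\|Q^{2n+1}\phi\|_2\le\|Q^{2n}\phi\|_2\le\varepsilon_n+\|A^n\psi_n\|_2\le2\varepsilon_n+\beta^n\sup|f| .$$

So $u=\sum_{n\ge0}Q^n\phi$ converges in $L^2$, and $u-Qu=\phi$. The cocycle
$$D(b,x)=c(b,x)+u(bx)-u(x)$$
is thus in $L^2(\mu\otimes\nu)$ and satisfies $\int D(b,x)\,d\mu(b)=0$ for almost every $x$. Set
$$V=\frac1\ell\iint D^2\,d\mu\,d\nu .$$

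Let $x,b_1,b_2,\dots$ be independent, with $x$ of law $\nu$ and each $b_n$ of law $\mu$. Put $p_n=b_n\cdots b_1$. Then $D(b_n,p_{n-1}x)$ is a stationary sequence of square-integrable martingale differences.

By the random ergodic theorem [Ka], this sequence is ergodic provided that $Q$ fixes only the constants in $L^2(\nu)$. If $Q\psi=\psi$, strict convexity of $L^2$ gives $\psi\circ b=\psi$ for $\mu$-almost every $b$. By continuity this holds on the support of $\mu$, so $\psi\circ g_T=\psi$ and $\psi$ is constant.

The first $n$ differences sum to $c(p_n,x)+u(p_nx)-u(x)$. The martingale central limit theorem therefore gives
$$c(p_n,x)/\sqrt n\longrightarrow\mathcal N(0,\ell V).\tag{7}$$

Suppose that $V=0$. By the cocycle identity, $\{b\in B:D(b,\cdot)=0\text{ a.e.}\}$ is a subgroup. It is closed, because $b\mapsto D(b,\cdot)\in L^2(\nu)$ is continuous. It has full $\mu$-measure, so it contains a circle. The components of a proper closed subgroup of $B$ are points or lines, so this subgroup is $B$. This proves (4).

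### Step 4. Back to the flow

Write $p_n=g_{t_n}h_{s_n}$. Then $t_n$ is a sum of $n$ bounded, independent, identically distributed variables of mean $\ell>0$. The relation $h_sg_t=g_th_{e^{-2t}s}$ gives $|s_{n+1}-s_n|\le Ce^{-2t_n}$, so $s_n$ converges almost surely.

Given a large $t$, take $n=\lfloor t/\ell\rfloor$, so that $\mathbb E|t_n-t|=O(\sqrt t)$. Put $y=h_{s_n}x$. Conditionally on all the $b_i$, the point $y$ has law $\nu$. The cocycle identity gives
$$c(p_n,x)=c(h_{s_n},x)+c(g_t,y)+c(g_{t_n-t},g_ty).$$

The first term on the right stays bounded almost surely. By (3), for every $\varepsilon>0$ the last term has $L^1$ norm at most $\varepsilon\,\mathbb E|t_n-t|+C_\varepsilon$, so this norm is $o(\sqrt t)$. Hence (7) yields
$$c(g_t,y)/\sqrt t\longrightarrow\mathcal N(0,V).$$
Since $y$ has law $\nu$, this proves Proposition 2 and Theorem 1(a). ∎

## 4. Positivity of the variance

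We return to $W=\bigwedge^kH$. The spectrum of $H$ is symmetric about $0$, so $\lambda_k>\lambda_{k+1}$ and $k\le d$ imply $\lambda_k>0$. Together with $\lambda_1<1$, this gives
$$0<\lambda<k.\tag{8}$$

The intersection form $\omega$ on $H$ induces a bilinear form on $W$,
$$\Omega(v_1\wedge\dots\wedge v_k,\;w_1\wedge\dots\wedge w_k)=\det\big(\omega(v_i,w_j)\big).$$
It is $G$-invariant, nondegenerate, symmetric or antisymmetric, and uniformly bounded in the Hodge norm.

Suppose that $V=0$, and let $u$ be as in (4). Choose measurably a vector $\zeta(x)\in E(x)$ of norm $e^{-u(x)}$. Then (4) says that, for each $b\in B$ and almost every $x$,
$$b\,\zeta(x)=\pm e^{\lambda\tau(b)}\zeta(bx).$$
Put $\Phi(g,x)=|\Omega(g\zeta(x),\zeta(gx))|$. For $b,b'\in B$ and $g\in G$, it follows that almost everywhere
$$\Phi(b'gb,x)=e^{\lambda(\tau(b)-\tau(b'))}\,\Phi(g,bx).\tag{9}$$

Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Since $g_tJg_t=J$, (9) shows that $\Phi(J,\cdot)$ is $g_t$-invariant. It is therefore almost everywhere a constant $C_0$.

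This constant is nonzero. Indeed, $w=J^{-1}\zeta(Jx)$ satisfies $\|g_tw\|=\|g_{-t}\zeta(Jx)\|\le e^{-\lambda t+o(t)}$. So for $v\in S(x)$ we have $\Omega(v,w)=\Omega(g_tv,g_tw)\to0$. Thus $w$ is $\Omega$-orthogonal to $S(x)$, and by nondegeneracy it cannot also be orthogonal to $E(x)$.

For $s>0$, matrix multiplication gives $h^-_s=h_{1/s}\,J\,g_{\log s}\,h_{1/s}$. By (9), $\Phi(h^-_s,\cdot)=C_0s^\lambda$ almost everywhere. Fix a typical $x$ and put
$$F(s)=h^-_{-s}\,\zeta(h^-_sx)\in W_x\qquad(s\in\mathbb Q).$$
For $s<s'$ we have $|\Omega(F(s),F(s'))|=\Phi(h^-_{s'-s},h^-_sx)$. Also $\Omega(\zeta,\zeta)=0$, because $\|g_{-t}\zeta\|\to0$. Therefore
$$\Omega(F(s),F(s'))^2=C_0^2\,|s-s'|^{2\lambda}\qquad\text{for all }s,s'\in\mathbb Q.\tag{10}$$

As a function of $s$, the left side lies in the finite-dimensional space spanned by the products of two coordinates of $F(s)$. So the functions $s\mapsto|s-s'|^{2\lambda}$, for $s'\in\mathbb Q$, satisfy a nontrivial linear relation on $\mathbb Q$, and hence on $\mathbb R$ by continuity. If $\lambda$ is not an integer, each of these functions fails to be $C^\infty$ exactly at its own point $s'$, and no such relation exists. Hence **$\lambda$ is an integer**.

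For $k=1$ this contradicts (8). This completes the proof of the theorem of Al-Saqban and Forni.

### The case $k\ge2$

We use one standard fact from real algebraic geometry [vdD, Chapters 6 and 7]: if a real algebraic subset of $\mathbb R\times\mathbb R^n$ has infinite projection to $\mathbb R$, then it contains the graph of a $C^1$ map on some open interval.

Let $I\subset W_x$ be the real algebraic set of vectors $v_1\wedge\dots\wedge v_k$ with all $\omega(v_i,v_j)=0$. The line $E$ is the top exterior power of the sum of the Oseledets spaces of $\lambda_1,\dots,\lambda_k$. That sum is isotropic, since these exponents are positive. Hence $F(s)\in I$ for all $s\in\mathbb Q$.

Let $Y\subset\mathbb R\times I$ be the real Zariski closure of the graph of $F$. Since $\lambda$ is a positive integer, (10) is a polynomial identity in the pairs $(s,F(s))$ and $(s',F(s'))$. Taking closures in one pair at a time, we see that it holds on $Y\times Y$.

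By the fact above, (10) is therefore satisfied by a $C^1$ map $\widetilde F$ from an interval to $I$. This map is nowhere zero, by (10). So locally $\widetilde F(s)=v_1(s)\wedge\dots\wedge v_k(s)$, where the $v_i$ are $C^1$ and span an isotropic subspace.

Each entry $\omega(v_i(s),v_j(s'))$ vanishes at $s=s'$, and so is $O(|s-s'|)$. Taking the determinant gives
$$C_0|s-s'|^\lambda=O(|s-s'|^k).$$
Hence $\lambda\ge k$, contradicting (8). This proves Theorem 1(b). ∎

## 5. The Brownian version

The central limit theorem along Brownian paths [ASF, Theorem 2.6] now follows from the one for the flow. In the normalization of [ASF], leafwise Brownian motion at time $t$ is at $Kg_{R_t}r$. Here $r$ is uniform in $K$ and independent of $R_t$, and $(R_t-t)/\sqrt t\to\mathcal N(0,1)$ in law [FL, Chapter VII].

Let $v\in\mathbb PW_x$ have law $\nu^*$, independently of the path, and put $y=rx$. Then $rv$ has law $\nu^*$ and is independent of $R_t$. As in Step 4, (2) and (3) give, in probability,
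$$\sigma(g_{R_t}r,v)-\lambda t=c(g_t,y)+\lambda(R_t-t)+o(\sqrt t).$$
The two main terms are independent. After division by $\sqrt t$, the limit law is therefore $\mathcal N(0,V+\lambda^2)$.
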